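# A Deterministic Delta Theorem and Its Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelfriet's delta theorem obtains the languages of nondeterministic pushdown $S$ automata from those of deterministic $S$ automata, where $S$ is a storage type. Since determinism is lost, the theorem cannot be iterated. We define operations $\delta'$, independent of $S$, that turn the deterministic $S$ languages into exactly the deterministic pushdown $S$ languages. This answers a question of Engelfriet and proves his conjecture that the pushdown operator preserves equality of deterministic language classes. We then prove an exact converse: the deterministic pushdown $S$ languages determine the deterministic $S$ languages, up to subroutine calls on the storage. Consequently, over every storage type that is closed under look-ahead, the deterministic iterated pushdown hierarchy is either constant or strict at every level. The ordinary hierarchy is strict already within the linear context-free languages.

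## Introduction

A recursive procedure with one parameter of type $S$ is executed on a pushdown whose cells hold objects of type $S$. In this way every storage type $S$ gives rise to a new one, $\mathrm P(S)$, the pushdown of $S$ [Gre1, Eng1]. Starting without any storage, one obtains the ordinary pushdown $\mathrm P$, then the storage type $\mathrm P^2$ of the indexed languages, and so on. One would like to say what this step does to languages, without mentioning automata.

Let $\mathrm N(S)$ and $\mathrm D(S)$ be the classes of languages accepted by nondeterministic and deterministic one-way $S$ automata. Under the mild assumptions on $S$ recalled in Section 1, the *delta theorem* [Eng1, Theorems 5.4 and 8.3] states that
$$\mathrm N(\mathrm P(S))=\delta(\mathrm D(S)),$$
and that this is the class generated by the context-free $S$ grammars. A delta operation maps a language $L$ to the yields of those trees that have all their paths in $L$.

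This describes one step only. A second application of $\delta$ overshoots, because $\delta$ turns the linear context-free languages into all recursively enumerable languages. Nor can one start from $\mathrm N(S)$ with other operations: by an example of Greibach, $\mathrm N(S)$ does not determine $\mathrm N(\mathrm P(S))$. At the end of Section 8 of [Eng1], Engelfriet therefore asks for operations that lead from $\mathrm D(S)$ to $\mathrm D(\mathrm P(S))$. He also conjectures that $\mathrm D(S_1)=\mathrm D(S_2)$ implies $\mathrm D(\mathrm P(S_1))=\mathrm D(\mathrm P(S_2))$.

We settle both matters, and we determine how far the implication can be reversed.

(1) There is a class $\delta'$ of operations on languages such that, for every $S$ to which the delta theorem applies,
$$\mathrm D(\mathrm P(S))=\delta'(\mathrm D(S)).$$
The conjecture follows. Moreover, the delta theorem becomes the case $n=0$ of the equation $\mathrm N(\mathrm P^{n+1}(S))=\delta(\delta'^{\,n}(\mathrm D(S)))$.

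(2) The step can be undone. Let $S_{\rm call}$ be $S$ with the facility to run a recursive subroutine on a copy of the current configuration. For a simple operation $\rho$ on languages we prove that
$$\rho(L)\in\mathrm D(\mathrm P(S))\quad\text{iff}\quad L\in\mathrm D(S_{\rm call}).$$
Together with (1), this shows that $\mathrm D(\mathrm P(S_1))\subseteq\mathrm D(\mathrm P(S_2))$ holds if and only if $\mathrm D(S_1)\subseteq\mathrm D((S_2)_{\rm call})$. Subroutines cannot be omitted here in general, but they add no power to $\mathrm P^n$.

The operations $\delta'$ are based on the tree substitution mapping YIELD [EngSch]. Its connection with pushdowns is classical. For the infinite trees generated by $\mathrm P^n$ automata, it is known that evaluating substitutions leads from one level to the next; see [Dam, KnaNiwUrz, Cau], and [Cou] for the first level. Tree transducers with storage $\mathrm P(S)$ are related to tree substitution in [EngVog1]. What (1) adds is a way to read a tree from an *arbitrary language* that works for *arbitrary* $S$. Other work on the delta operations [Eng3] and on characterizations of the indexed languages [FraVou] aims at nondeterministic classes.

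Result (2) is a "bridge theorem" in the tradition of [Gre2, EngMan]. Appending a mirror image is an old device in hierarchy proofs, and we take the insertion of arbitrary extra letters from [EngMan]. The closest result known to us is that of Carayol and Charamond [CarCha]. They show that a complete binary tree in the pushdown hierarchy has two isomorphic subtrees, and so exclude certain languages from all classes $\mathrm D(\mathrm P^n)$. We too exploit that different inputs must lead to different configurations, but we do so for every $S$ and obtain an exact characterization.

### Organization of the paper

Section 1 recalls the automata. Section 2 defines $\delta'$, and Section 3 proves (1). Section 4 proves (2); its main argument uses Section 1 only. Section 5 applies both results to iterated pushdowns.

### Notation

The empty string is $\lambda$, the mirror image of $w$ is $w^{\rm rev}$, and $\mathrm{Pref}(L)$ is the set of prefixes of strings in $L$. Our classes $\mathrm N(S)$ and $\mathrm D(S)$ are called $\lambda\text{-REG}(S)$ and $\lambda\text{-D}_{\rm f}\text{REG}(S)$ in [Eng1].

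## 1 Automata with storage

A *storage type* $S$ has a set $C$ of configurations, predicates $C\to\{\text{true},\text{false}\}$, instructions that are partial functions $C\to C$, and encodings that are partial functions from an input set to $C$. All storage types are assumed to be *r-acceptor deterministic*, as in the delta theorem. This means that the identity $\mathrm{id}$ is an instruction and that the input set is a singleton. Thus an encoding just specifies an initial configuration; if it is undefined, there are no computations. No computability is assumed.

A configuration of $\mathrm P(S)$ is a nonempty sequence of *cells* $(\gamma,c)$, where $\gamma$ is a pushdown symbol and $c\in C$. Initially there is one cell, containing an initial configuration of $S$. If the top cell is $(\gamma,c)$, one can test $\gamma$, apply the predicates of $S$ to $c$, and test whether this is the bottom cell. The instructions are:

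- $\mathrm{push}(\eta,f)$, which adds the cell $(\eta,f(c))$, provided $f(c)$ is defined;
- $\mathrm{pop}$, which removes the top cell, provided it is not the bottom cell;
- $\mathrm{stay}(\eta)$, which changes $\gamma$ into $\eta$, and the identity $\mathrm{stay}$.

Note that the $S$-configuration in a cell never changes. The bottom test can be avoided by marking the symbol of the bottom cell. The storage type $\mathrm P(S)$ is again r-acceptor deterministic. We write $\mathrm P^n$ for $\mathrm P^n(S_0)$, where $S_0$ is the trivial storage type with one configuration.

An *$S$ automaton* over $\Sigma$ has finitely many states, an initial state, final states, an encoding, and finitely many rules
$$q\to\textbf{if }b\textbf{ then }a\,q'(f).$$
Here $b$ is a boolean combination of predicates, $a\in\Sigma\cup\{\lambda\}$, and $f$ is an instruction. The rule applies in state $q$ if $b$ holds and $f$ is defined. It reads $a$, applies $f$, and enters $q'$. A *computation* is a finite sequence of such moves, starting from the initial state and configuration. A string is accepted if some computation reads it and ends in a final state.

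The automaton is *deterministic* if any two rules for the same state have mutually exclusive tests, unless they read two different letters of $\Sigma$. In that case, of two computations that read prefixes of the same string, one extends the other.

A $\mathrm P(S)$ automaton can simulate an $S$ automaton by executing $f$ as $\mathrm{push}(\square,f)$, where $\square$ is a *blank* symbol. Hence $\mathrm D(S)\subseteq\mathrm D(\mathrm P(S))$.

An automaton is in *normal form* if its states are divided into reading states and working states as follows. A reading state has one unconditional rule for every letter, with the identity as instruction, and no other rules. A working state has $\lambda$-rules only and is not final.

**Lemma 1.1.** *Every $L\in\mathrm D(S)$ is accepted by a deterministic $S$ automaton in normal form.*

*Proof.* Simulate the $\lambda$-moves of a given automaton until its state is final or none of its $\lambda$-rules has a true test. Then enter a reading state, which is final iff the simulated state is final. Read a letter $a$ into the finite control. Resume the simulation by $\lambda$-moves until the given automaton has consumed $a$, and repeat. If the simulation blocks or runs forever, then the given automaton accepts nothing further either. $\square$

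Suppose that an automaton in normal form for $L$ is given a string $w\in\mathrm{Pref}(L)$. Then it reads $w$ and arrives in a reading state, which is final iff $w\in L$. On other strings it may block or run forever.

## 2 The operations $\delta'$

There are two obstacles to a deterministic delta theorem. First, a pushdown automaton returns from a cell in one of several states, and a context-free grammar has to guess that state. We avoid the guess by allowing a tree to have several exits.

Second, the label of a node must be found deterministically. We cannot try the possible labels one by one, because the automaton for $L$ may run forever on a wrong label. We therefore write labels in unary, so that every label that is tried is a prefix of the right one.

Let $\Sigma=\{a_1,\dots,a_s\}$ and $k\ge1$. The ranked alphabet $\Delta=\Delta(\Sigma,k)$ consists of the $m=k+3$ symbols
$$x_1,\dots,x_k,\ \mathsf{sub},\ \mathsf{no},\ \mathsf{yes},$$
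which we also call $\sigma_1,\dots,\sigma_m$, in this order. The $x_i$ have rank 0. A node labeled $\mathsf{sub}$ has sons numbered $0,\dots,k$. A node labeled $\mathsf{no}$ or $\mathsf{yes}$ has sons numbered $1,\dots,s$. We use one more symbol $\bot$ of rank 0, and a tally letter $\tau$.

For a finite tree $t$ over $\Delta\cup\{\bot\}$, the tree $\mathrm{YIELD}(t)$ is obtained by carrying out the substitutions. Thus $\mathrm{YIELD}(\mathsf{sub}(t_0,\dots,t_k))$ is $\mathrm{YIELD}(t_0)$ with every $x_i$ replaced by $\mathrm{YIELD}(t_i)$, and YIELD commutes with all other symbols. Every inner node of $\mathrm{YIELD}(t)$ has $s$ sons. We address its nodes by strings over $\Sigma$, with $a_i$ standing for "go to son $i$".

**Definition 2.1.** For a language $L$, the possibly infinite tree $\mathrm{dtree}_\Delta(L)$ has strings as nodes, and its root is $\lambda$. Let $u$ be a node. If $j$ is the least number in $\{1,\dots,m\}$ with $u\tau^j\in L$, then $u$ has label $\sigma_j$, and its son number $i$ is $u\tau^ji$. If there is no such $j$, then $u$ is a leaf with label $\bot$.

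Let $t^{(n)}$ be this tree with all subtrees at depth $n$ replaced by $\bot$. We define
$$\delta'_\Delta(L)=\{w\in\Sigma^*\mid w\text{ addresses a node labeled }\mathsf{yes}\text{ in }\mathrm{YIELD}(t^{(n)})\text{ for some }n\}.$$
For a class $\mathcal K$ of languages, $\delta'(\mathcal K)$ consists of all $\delta'_\Delta(L)$ with $L\in\mathcal K$, for all $\Sigma$ and $k$. $\square$

**Example 2.2.** Let $\Sigma=\{a,b\}$ and $k=1$, and take the regular language
$$L=\{\tau^2,\ \tau^21\tau^4\}\ \cup\ \tau^20\,(\tau^31\tau^2\{0,1\})^*\,\tau^3\{\lambda,\ 1\tau^2,\ 2\tau\}.$$
Its tree is $\mathsf{sub}(A,\mathsf{yes}(\bot,\bot))$, where $A$ is the infinite tree with $A=\mathsf{no}(\mathsf{sub}(A,A),x_1)$. So $\delta'_\Delta(L)$ is the nonregular deterministic context-free language generated by $A\to aAA\mid b$. $\square$

YIELD can be evaluated by walking through the tree. A *position* is a pair $(u,\beta)$, where $u$ is a node and $\beta$ is a stack of nodes labeled $\mathsf{sub}$. A *walk* starts at the root with the empty stack and makes the following steps.

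- At a node labeled $\mathsf{no}$ or $\mathsf{yes}$, it reads a letter $a_i$ and goes to son $i$.
- At a node labeled $\mathsf{sub}$, it pushes that node and goes to son 0.
- At a node labeled $x_i$, it pops a node $v$, if there is one, and goes to son $i$ of $v$.

**Lemma 2.3.** *A string is in $\delta'_\Delta(L)$ iff it is read by a walk in $\mathrm{dtree}_\Delta(L)$ that ends at a node labeled $\mathsf{yes}$.*

*Proof.* Such a walk uses finitely many nodes, none labeled $\bot$. So it suffices to consider a finite tree $t$. Let $Z_0(t)$ be the set of addresses of $\mathsf{yes}$ in $\mathrm{YIELD}(t)$, and for $i\ge1$ let $Z_i(t)$ be the set of addresses of $x_i$. Then $Z_j(\bot)=\emptyset$, $Z_j(x_i)=\{\lambda\mid j=i\}$, and, for $\sigma\in\{\mathsf{no},\mathsf{yes}\}$,
$$Z_j(\sigma(t_1,\dots,t_s))=\bigcup_{i=1}^s a_iZ_j(t_i)\ \cup\ \{\lambda\mid j=0,\ \sigma=\mathsf{yes}\},$$
$$Z_j(\mathsf{sub}(t_0,\dots,t_k))=\bigcup_{i=1}^kZ_i(t_0)Z_j(t_i)\ \cup\ \{w\in Z_0(t_0)\mid j=0\}.$$

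Let $W_0(t)$ be the set of strings read by walks that end at $\mathsf{yes}$. Let $W_i(t)$ be the corresponding set for walks that end at $x_i$ with the empty stack. These sets satisfy the same equations. For the last equation, observe that the walk pushes the root and enters $t_0$. Either the root stays on the stack, which requires $j=0$, or it is popped at some $x_i$ and the remainder is a walk in $t_i$. Hence $W_j(t)=Z_j(t)$ by induction on $t$. $\square$

## 3 Adding a pushdown

**Theorem 3.1.** *For every storage type $S$, $\ \mathrm D(\mathrm P(S))=\delta'(\mathrm D(S))$.*

*Proof.* "$\delta'(\mathrm D(S))\subseteq\mathrm D(\mathrm P(S))$." Let $A$ be a deterministic $S$ automaton in normal form for $L$. We may assume that its alphabet contains $\tau$ and the son numbers.

We construct a $\mathrm P(S)$ automaton $M$ that walks through $\mathrm{dtree}_\Delta(L)$. It simulates $A$ by pushing blank cells, and it feeds letters to $A$ from its finite control. Its bottom cell is blank. The position $(u,v_1\cdots v_r)$, with $v_1$ on top, is represented as follows.

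- The simulated automaton $A$ has been fed $u$.
- There are exactly $r$ nonblank cells. The $i$-th of them from the top holds the reading state of $A$, as its symbol, and the configuration of $A$, at the moment when the label of $v_i$ was found.

To find the label of $u$, $M$ feeds $\tau$ to $A$ at most $m$ times, running $A$ to its next reading state each time. It stops as soon as that state is final. If $u$ has label $\sigma_j$, then $u\tau^j\in L$, so all these runs terminate and $M$ stops after exactly $j$ tallies. If $u$ has label $\bot$, then $M$ blocks or runs forever. Having found the label, $M$ acts as follows.

- For $\mathsf{no}$ or $\mathsf{yes}$, it enters a reading state, which is final iff the label is $\mathsf{yes}$. On reading $a_i$ it feeds $i$ to $A$.
- For $\mathsf{sub}$, it executes $\mathrm{push}(p,\mathrm{id})$, where $p$ is the state of $A$, and feeds 0 to $A$.
- For $x_i$, it pops until the top symbol is a state $p$ of $A$, and blocks if there is none. It then executes $\mathrm{stay}(\square)$, resumes $A$ in state $p$, and feeds it $i$.

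There are no other final states. Each case produces the representation of the next position. So $M$ is deterministic and, by Lemma 2.3, accepts $\delta'_\Delta(L)$.

"$\mathrm D(\mathrm P(S))\subseteq\delta'(\mathrm D(S))$." Let $M$ be a deterministic $\mathrm P(S)$ automaton over $\Sigma$, in normal form and without bottom tests. Let its states be $q_1,\dots,q_k$, and let $\Delta=\Delta(\Sigma,k)$.

We build a tree $t$ whose nodes carry triples $(q,\gamma,c)$, consisting of a state and a top cell. The root carries the initial triple. A node for which $c$ is undefined gets label $\bot$. For any other node, let $M$ run from $(q,\gamma,c)$ as long as it makes $\lambda$-moves with stay instructions. Suppose that this ends in $(q',\gamma',c)$.

- If $q'$ is a reading state, the label is $\mathsf{yes}$ or $\mathsf{no}$ according as $q'$ is final or not. Son $i$ carries $(q'',\gamma',c)$, where $q''$ is the state entered on $a_i$.
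- If the rule whose test holds has instruction $\mathrm{push}(\eta,f)$ and target $q''$, the label is $\mathsf{sub}$. Son 0 carries $(q'',\eta,f(c))$, and son $i\ge1$ carries $(q_i,\gamma',c)$.
- If that rule has instruction $\mathrm{pop}$ and target $q_i$, the label is $x_i$.

If no test holds, or if the stay moves never end, the label is $\bot$.

A position $(u,v_1\cdots v_r)$ of $t$ describes a state and pushdown of $M$. The triple of $u$ gives the state and the top cell, and the pairs $(\gamma',c)$ of $v_1,\dots,v_r$ give the lower cells. A step of the walk corresponds to the stay moves above followed by one reading, push, or pop move. When $M$ blocks or makes stay moves forever, the walk gets stuck without reaching another $\mathsf{yes}$. Hence $M$ accepts exactly the strings read by walks that end at $\mathsf{yes}$.

Name the nodes of $t$ as in Definition 2.1, and put
$$L=\{u\tau^j\mid u\text{ is a node of }t\text{ with label }\sigma_j\}.$$
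No node name ends in $\tau$, so $\mathrm{dtree}_\Delta(L)=t$. By Lemma 2.3, $M$ accepts $\delta'_\Delta(L)$.

It remains to show that $L\in\mathrm D(S)$. After reading a node name $u$, the automaton for $L$ has $q$ and $\gamma$ in its finite control and $c$ in its storage. The label $\sigma_j$, the instruction $f$, and the states and symbols of the sons depend only on $q$, $\gamma$, and the values at $c$ of the finitely many predicates used by $M$. The automaton determines them while reading the first $\tau$. It counts tallies and is in a final state after the $j$-th. It then reads a son number, applying $f$ for son 0 of $\mathsf{sub}$ and the identity otherwise. On all other input it blocks. $\square$

**Corollary 3.2.** *For every $n\ge0$,*
$$\mathrm D(\mathrm P^n(S))=\delta'^{\,n}(\mathrm D(S))\qquad\text{and}\qquad\mathrm N(\mathrm P^{n+1}(S))=\delta(\delta'^{\,n}(\mathrm D(S))).$$
*In particular, $\mathrm D(S_1)\subseteq\mathrm D(S_2)$ implies $\mathrm D(\mathrm P^n(S_1))\subseteq\mathrm D(\mathrm P^n(S_2))$.*

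*Proof.* Iterate Theorem 3.1, and apply the delta theorem to $\mathrm P^n(S)$. $\square$

Remarks: (1) For every storage type $T$, the class $\mathrm N(T)$ consists of the homomorphic images of languages in $\mathrm D(T)$: let each move read the name of its rule. So $\delta(\mathrm D(S))$ consists of the homomorphic images of languages in $\delta'(\mathrm D(S))$. This is one answer to the question in [Eng1] about a formal link between $\delta$ and YIELD.

(2) In [Eng1] an operation is called continuous if its value on $L$ is the union of its values on the finite subsets of $L$. Our $\delta'_\Delta$ is not continuous, since an extra string can change a label. However, Theorem 3.1 also holds for a continuous variant.

Say that $L$ *clashes* if it contains $u\tau^i$ and $u\tau^j$, where $1\le i<j\le m$ and $u$ does not end in $\tau$. Redefine the value on such $L$ to be $\Sigma^*$. A clash is witnessed by two strings. If there is no clash, then passing to a subset of $L$ only replaces subtrees by $\bot$, and each walk is witnessed by a finite subset. So the variant is continuous. The theorem is unaffected, because $\Sigma^*$ is regular and the language constructed in its proof does not clash.

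## 4 Removing a pushdown

A $\mathrm P(S)$ automaton can experiment on a copy of an $S$-configuration and then discard the copy. Thus $\mathrm D(\mathrm P(S))$ cannot reveal whether such experiments were already available in $S$. We will show that this is the only information about $\mathrm D(S)$ that is lost.

**Definition 4.1.** A *subroutine* over $S$ is a deterministic $\mathrm P(S)$ automaton with $\lambda$-rules only, together with a pushdown symbol $\gamma$ and distinct states $r_1,\dots,r_n$ that have no rules. It computes a partial function $\varphi$ on $C$, where $\varphi(c)=j$ if it reaches $r_j$ when started on the one-cell pushdown $(\gamma,c)$.

The storage type $S_{\rm call}$ has configurations $(c,j)\in C\times\mathbb N$, with $j=0$ initially. The predicates and instructions of $S$ act on $c$. In addition there is a predicate "result $=j$" for every $j$. For every subroutine there is an instruction $\mathrm{call}(\varphi)$, which maps $(c,j)$ to $(c,\varphi(c))$ and is undefined if $\varphi(c)$ is. $\square$

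Clearly $\mathrm D(S)\subseteq\mathrm D(S_{\rm call})$.

**Lemma 4.2.** $\mathrm D(\mathrm P(S_{\rm call}))=\mathrm D(\mathrm P(S))$.

*Proof.* The inclusion $\supseteq$ is clear. A given $\mathrm P(S_{\rm call})$ automaton meets only finitely many results $j$, and these can be kept in the pushdown symbols. To simulate $\mathrm{push}(\eta,\mathrm{call}(\varphi))$, push a marked cell with instruction $\mathrm{id}$, and run the subroutine, treating that cell as the bottom. On reaching $r_j$, pop down to the marked cell and change its symbol into $(\eta,j)$. All intermediate states are nonfinal. If the call is undefined, then neither automaton accepts anything further. $\square$

For $L\subseteq\Sigma^*$, take new letters $0,1,\#$. Let $R=\{0,1\}$, and let $h:(\Sigma\cup R)^*\to\Sigma^*$ erase the letters of $R$. We define
$$\rho(L)=h^{-1}(L)\ \cup\ \{v\#v^{\rm rev}\mid v\in h^{-1}(L)\}.$$

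An automaton for $\rho(L)$ must remember all of $v$. When it returns to a cell, however, it forgets all but a bounded amount of what it has read since that cell was pushed. So there are few ways to return to a cell, and a suitable choice of zeros and ones avoids them all. A cell to which the automaton never returns need not be stored.

**Theorem 4.3.** *For every storage type $S$ and every language $L$,*
$$\rho(L)\in\mathrm D(\mathrm P(S))\quad\text{iff}\quad L\in\mathrm D(S_{\rm call}).$$

*Proof.* "If." Simulate an $S_{\rm call}$ automaton in normal form for $L$ by pushing blank cells, and keep its final states. Whenever a letter of $\Sigma\cup R$ is read, also push a cell that has this letter as its symbol, with instruction $\mathrm{id}$. Letters of $R$ leave the simulated automaton in its reading state. In a final state $\#$ may be read. After that, pop the pushdown, skip the blank cells, compare the other cells with the input, and accept at the bottom. Thus $\rho(L)\in\mathrm D(\mathrm P(S_{\rm call}))$, and Lemma 4.2 applies.

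"Only if." We may assume that $L\ne\emptyset$. Let $M$ be a deterministic $\mathrm P(S)$ automaton for $\rho(L)$, in normal form and without bottom tests. Fix $K\ge2$ that is at least the number of pairs of a state and a pushdown symbol of $M$.

Let $V=h^{-1}(\mathrm{Pref}(L))$. Then $VR^*\subseteq V$, and $M$ reads every string of $V$ completely. We write $\mathrm{in}(p)$ for the string read by a computation $p$, and call $p$ *live* if $\mathrm{in}(p)\in V$.

**Claim 1.** *Different live computations end with different pairs of state and pushdown.*

Suppose that live computations $p$ and $p'$ end with the same pair, having read $v$ and $v'$. Choose $x$ with $vx\in h^{-1}(L)$. The accepting computation on $vx\#(vx)^{\rm rev}$ extends $p$. Its remaining moves can also be appended to $p'$. So $v'x\#(vx)^{\rm rev}\in\rho(L)$, and hence $v'=v$. Therefore one of $p,p'$ extends the other by $\lambda$-moves. If $p\ne p'$, these moves form a loop, and $M$ could never read $x\#$ after $v$. This proves Claim 1.

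A *visit* of $p$ is an extension of $p$, possibly $p$ itself, in which the top cell of $p$ has not been popped and is on top at the end. Visits of $p$ can differ at their ends only in the state and the top symbol. By Claim 1, $p$ has *at most $K$ live visits*.

For $x\ne\lambda$, let $p[x]$ be the extension of $p$ that reads $x$ and ends with the move that reads its last letter. It exists whenever $\mathrm{in}(p)x\in V$. We say that $p$ *survives* $x$ if $p[x]$ exists and does not pop the top cell of $p$. We call $p$ *$y$-good* if it survives some string of $yR^K$.

**Claim 2.** *Let $\mathrm{in}(p)y\in V$, and let $p$ be $y$-good. Then there is a $u\in R^K$ such that $p$ survives $yux$ for every $x$ with $\mathrm{in}(p)yux\in V$.*

Let $p$ survive $yz_1\cdots z_K$, with $z_i\in R$. Put
$$u_0=z_1\cdots z_K,\qquad u_i=z_1\cdots z_{i-1}(1-z_i)\quad(1\le i\le K).$$
None of these $K+1$ strings is a prefix of another. Moreover, $p$ survives each $yu_i$. Indeed, for $i\ge1$ the computations $p[yu_i]$ and $p[yz_1\cdots z_i]$ differ only in their last move, and reading moves do not change the pushdown.

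Since there are at most $K$ live visits, there is an $i$ such that the input of no live visit has $\mathrm{in}(p)yu_i$ as a prefix. The top cell of $p$ can be popped only at the end of a visit. So it is not popped in any live extension of $p[yu_i]$. Padding $u_i$ with zeros to length $K$ gives $u$. This proves Claim 2.

We next describe the subroutines. Let $q$ be a state, $\gamma$ a pushdown symbol, and $x$ a nonempty string over $\Sigma\cup R$ of length at most $2K+1$. The subroutine $\varphi_{q,\gamma,x}$ simulates $M$ from state $q$ on the pushdown $(\gamma,c)$, supplying $x$ from its finite control. It stops when $x$ has been read or when $M$ is about to pop the initial cell. It reports:

- which of these two events occurred;
- whether a final state was met;
- all triples $(q',\gamma',z)$ such that, after at least one move and having read $z$, $M$ was in state $q'$ with the initial cell on top, carrying $\gamma'$.

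There are finitely many such subroutines, each with finitely many possible reports. Suppose that $p$ ends in state $q$ with top cell $(\gamma,c)$. Since $M$ has no bottom tests, any report correctly describes the continuation of $p$ on $x$. If $\mathrm{in}(p)x\in V$, the subroutine does return a report.

Now we construct a deterministic $S_{\rm call}$ automaton $A$ for $L$. It follows a computation $p$ of $M$, but it retains only the last state $q$ and the top cell $(\gamma,c)$. It keeps $c$ in its storage and $q,\gamma$ in its finite control. The finite control also contains a buffer $y$ of at most $K+1$ letters, which $M$ has yet to read. Initially $p$ is the empty computation and $y=\lambda$. The automaton repeats the following steps.

1. Call $\varphi_{q,\gamma,x}$ for all $x\in R^K$. Enter a reading state, which is final iff some report mentions a final state. Read a letter $a\in\Sigma$.

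2. Find $u\in R^K$ such that $p$ is $ua$-good, and set $y:=ua$.

3. While $y\ne\lambda$, obtain the reports for all $x\in yR^K$ and proceed as follows.

   (a) Suppose that $p$ survives one of these strings without any visit other than $p$ on the way. Then the next move of $M$ is a $\lambda$-move with an instruction $\mathrm{push}(\eta,f)$. Append that move to $p$: apply $f$ to $c$, and update $q$ and $\gamma$.

   (b) Otherwise, find a reported triple $(q',\gamma',z)$ whose visit $p'$ is $y'$-good. Here $y'$ is $y$ without its first $|z|$ letters, and $y'=\lambda$ if $|z|\ge|y|$. Replace $p,q,\gamma,y$ by $p',q',\gamma',y'$, leaving $c$ unchanged.

Each search is finite and is carried out by calls at the current $c$. The automaton takes the first successful candidate in a fixed order, and blocks if there is none. Its only final states are those of step 1.

Let $w$ be the input read by $A$ so far. Outside step 2, $p$ is a computation of $M$, the string $\mathrm{in}(p)y$ is over $\Sigma\cup R$, and $h(\mathrm{in}(p)y)=w$. So if $A$ accepts $w$, then $M$ accepts a string of $h^{-1}(w)$, and hence $w\in L$.

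For the other direction we show, by induction on $w\in\mathrm{Pref}(L)$, that after reading $w$ the automaton reaches step 1 with a $\lambda$-good $p$. Initially $p$ survives $0^K$, because the bottom cell cannot be popped. Now let $wa\in\mathrm{Pref}(L)$. All calls in the next execution of steps 1 to 3 concern continuations within $V$, so they return. By Claim 2 with $y=\lambda$, there is a $u\in R^K$ such that $p$ survives $ua0^K$. Hence step 2 succeeds.

Each round of step 3 can be carried out and leaves $p$ $y$-good. In case (a), the new cell is not popped while the string in question is read, because that would be a visit. So the new computation is $y$-good.

If (a) does not apply, take $u$ from Claim 2 for the current $p$ and $y$. Since $p$ survives $yu$, the computation $p[yu]$ contains a visit $p'\ne p$, reached after reading a prefix $z$ of $yu$. As $p$ also survives $yu0^K$, the visit $p'$ survives what is left of that string after $z$. What is left begins with a string of $y'R^K$. So $p'$ is $y'$-good, and the search in (b) succeeds.

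Step 3 terminates. Let $p_0$ and $y_0$ be the computation and buffer with which it begins. As long as $y\ne\lambda$, the current $p$ is a proper prefix of the finite computation $p_0[y_0]$, and each round makes $p$ longer. This completes the induction.

Finally, let $w\in L$. In step 1 all calls return, and $p$ survives some $z_1\cdots z_K\in R^K$. Since $\mathrm{in}(p)z_1\in h^{-1}(L)$, the automaton $M$ is in a final state just before it reads $z_2$. This is reported, so $A$ accepts $w$. $\square$

The two theorems combine into the announced converse.

**Theorem 4.4.** *For storage types $S_1$ and $S_2$, the following are equivalent.*

1. $\mathrm D(\mathrm P(S_1))\subseteq\mathrm D(\mathrm P(S_2))$.
2. $\mathrm D((S_1)_{\rm call})\subseteq\mathrm D((S_2)_{\rm call})$.
3. $\mathrm D(S_1)\subseteq\mathrm D((S_2)_{\rm call})$.

*Proof.* By Theorem 4.3, (1) implies (2). Clearly (2) implies (3). If (3) holds, then Theorem 3.1 gives $\mathrm D(\mathrm P(S_1))\subseteq\mathrm D(\mathrm P((S_2)_{\rm call}))$. By Lemma 4.2 this is (1). $\square$

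**Example 4.5.** The subroutines are needed. Let $S$ be an integer counter, initially 0, with instructions $+1$, $-1$, $\mathrm{id}$, and one destructive instruction. The latter replaces the counter by one of two extra configurations, according as its value is zero or not. Only $\mathrm{id}$ is defined on these two, and the only predicate recognizes the first of them.

A subroutine can test for zero, so $\mathrm D(S_{\rm call})$ contains the language $E$ of strings with equally many $a$'s and $b$'s. Suppose that a deterministic $S$ automaton in normal form accepts $E$. If it ever executes the destructive instruction, say after reading $w$, then it behaves as a finite automaton from there on. Then $\{x\mid wx\in E\}$ is regular, which is false. If it never does so, then its tests are constant and $E$ is regular, which is also false. Thus $\mathrm D(S)\ne\mathrm D(S_{\rm call})$, although $\mathrm D(\mathrm P(S))=\mathrm D(\mathrm P(S_{\rm call}))$. $\square$

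## 5 Iterated pushdowns

Subroutines are a weak form of look-ahead. The storage type $S_{\rm LA}$ of [Eng1] extends $S$ by a predicate for every context-free $S$ grammar. That predicate holds for $c$ iff the initial nonterminal, with parameter $c$, derives a terminal string. We call $S$ *closed under look-ahead* if $\mathrm D(S_{\rm LA})=\mathrm D(S)$. The trivial storage type $S_0$ has this property, since all its predicates are constant.

We use three known facts.

- **(F1)** The set of all $c$ such that a given $\mathrm P(S)$ automaton can reach a given state from the pushdown $(\gamma,c)$ is defined by a predicate of $S_{\rm LA}$. This is [Eng1, Theorem 5.4(2)], applied with $C$ as input set.
- **(F2)** $\mathrm D(\mathrm P(S)_{\rm LA})\subseteq\mathrm D(\mathrm P(S_{\rm LA}))$ [EngVog2]. The simulation records in each cell which nonterminals succeed on the pushdown below it.
- **(F3)** Every $\mathrm D(\mathrm P^n)$ is closed under complementation [EngVog2].

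**Lemma 5.1.** *If $S$ is closed under look-ahead, then $\mathrm D(S_{\rm call})=\mathrm D(S)$, and $\mathrm P(S)$ is closed under look-ahead.*

*Proof.* By (F1), the mutually exclusive conditions $\varphi(c)=j$ are look-ahead tests. So an $S_{\rm LA}$ automaton can determine the result of a call and keep it in its finite control, blocking if there is none. Hence $\mathrm D(S_{\rm call})\subseteq\mathrm D(S_{\rm LA})=\mathrm D(S)$. Furthermore, (F2) and Corollary 3.2 give $\mathrm D(\mathrm P(S)_{\rm LA})\subseteq\mathrm D(\mathrm P(S_{\rm LA}))=\mathrm D(\mathrm P(S))$. $\square$

**Theorem 5.2.** *Let $S$ be closed under look-ahead.*

1. *For every language $L$ and $n\ge0$, $\ L\in\mathrm D(\mathrm P^n(S))$ iff $\rho(L)\in\mathrm D(\mathrm P^{n+1}(S))$.*
2. *For every storage type $T$ and $n\ge0$, $\ \mathrm D(T)\subseteq\mathrm D(S)$ iff $\mathrm D(\mathrm P^n(T))\subseteq\mathrm D(\mathrm P^n(S))$.*
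3. *The classes $\mathrm D(\mathrm P^n(S))$, $n\ge0$, are either all equal or all different.*

*Proof.* By Lemma 5.1 and induction, $\mathrm D(\mathrm P^n(S)_{\rm call})=\mathrm D(\mathrm P^n(S))$ for every $n$. So (1) follows from Theorem 4.3, and (2) from $n$ applications of Theorem 4.4.

If $\mathrm D(\mathrm P(S))=\mathrm D(S)$, then all the classes are equal by Corollary 3.2. Otherwise take $L\in\mathrm D(\mathrm P(S))-\mathrm D(S)$, and apply $\rho$ repeatedly, with new letters each time. By (1), $\rho^n(L)\in\mathrm D(\mathrm P^{n+1}(S))-\mathrm D(\mathrm P^n(S))$. $\square$

For $S=S_0$ the hierarchy is known to be strict [Eng2], through languages that lie outside the preceding nondeterministic level. It is also known that some linear context-free language belongs to no $\mathrm D(\mathrm P^n)$ [EngVog2, Eng1]. Theorem 5.2 places linear languages at every individual level.

**Theorem 5.3.** *For every $n\ge0$ there is a linear context-free language in $\mathrm D(\mathrm P^{n+1})-\mathrm D(\mathrm P^n)$.*

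*Proof.* Let $L_0=\{a^ib^i\mid i\ge0\}$, which is in $\mathrm D(\mathrm P)$ and is not regular. Put $L_{n+1}=\rho(L_n)$. By Theorem 5.2(1), $L_n\in\mathrm D(\mathrm P^{n+1})-\mathrm D(\mathrm P^n)$. By (F3) the same holds for the complement of $L_n$.

The complement of $L_0$ is linear. Suppose that $\Sigma^*-L$ is linear, and let $\Omega=\Sigma\cup R$. The complement of $\rho(L)$ is the union of

- the regular set of strings with at least two occurrences of $\#$,
- the linear language $\{v\#v'\mid v,v'\in\Omega^*,\ v'\ne v^{\rm rev}\}$, and
- $h^{-1}(\Sigma^*-L)\,(\{\lambda\}\cup\#\Omega^*)$.

The linear languages are closed under union, inverse homomorphism, and concatenation with regular languages. So the complement of $\rho(L)$ is linear, and by induction so is the complement of every $L_n$. $\square$

We close with three questions that our results leave open.

- Does Theorem 5.2(3) hold without closure under look-ahead?
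- Are there natural operations that lead from $\mathrm N(\mathrm P^n)$ to $\mathrm N(\mathrm P^{n+1})$, as asked in [Eng1]? Corollary 3.2 generates all these classes from the regular languages, but it passes through the deterministic ones.
- Is equivalence decidable for $\mathrm D(\mathrm P^2)$ and $\mathrm D(\mathrm P^3)$? For the trees generated by deterministic $\mathrm P^4$ automata, Xiao and Sun [XiaSun] recently proved it undecidable.
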